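\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d.\par\medskip}

\begin{document}

\title{Hypercomplex Deformations of Heisenberg\\
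Nilmanifolds and Deformations of the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: Let $X$ be the standard hypercomplex nilmanifold
covered by $H_{4m+1}\times\bR^3$, where $H_{4m+1}$ is the real Heisenberg
group. Grantcharov, Pedersen and Poon found that $X$ has $6m^2+11m+12$
unobstructed deformation parameters, that its small quaternionic
deformations remain hypercomplex, and that its small deformations are
invariant. We obtain these results from a short direct proof that every
infinitesimal deformation of the twistor space comes from a derivation of
the Lie algebra. It follows that every small deformation is obtained by
moving the lattice. This corrects the opposite assertion in their paper.

\medskip
\noindent Keywords: hypercomplex structure, quaternionic structure,
nilmanifold, twistor space, deformation.

\medskip
\noindent AMS Subject Classification: Primary 32G07. Secondary 53C26, 32L25,
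22E25.

\section{Introduction}

After the tori, quotients of groups of Heisenberg type are among the
simplest compact hypercomplex manifolds \cite{BD} \cite{DF}. For a single
invariant complex structure on a nilmanifold, deformation theory reduces to
the Lie algebra. This was established in increasing generality in \cite{CF}
\cite{MPPS} \cite{Rol}, and without restriction in \cite{HST}. These results
do not settle the hypercomplex case, where one diffeomorphism has to make a
whole sphere of complex structures invariant. For the real Heisenberg group
that case was studied by Grantcharov, Pedersen and Poon \cite{GPP}. They used
direct images and spectral sequences on two twistor spaces, a case-by-case
calculation of Nijenhuis brackets, and a convergent power series. The purpose
of this article is to prove their theorems without these steps, and to
correct one assertion.

Fix $m\geq1$. The Lie algebra $\g$ of $G=H_{4m+1}\times\bR^3$ can be
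identified with $\bH^m\oplus\bH$ so that left multiplication by quaternions
is a left-invariant hypercomplex structure $I$. It descends to
$X=\Gamma\backslash G$, where $\Gamma$ is the lattice of integer points. An
automorphism $g$ of $\g$ gives another invariant structure $I^g=gIg^{-1}$,
and it induces an isomorphism
\[
(g^{-1}(\Gamma)\backslash G,\ I)\cong(X,I^g).
\]
As in \cite[Section 5]{GPP}, we say that $I^g$ \emph{arises from a
deformation of the lattice}.

In Section 2 we describe the twistor space $p:W\to\cp^1$ of $X$. Let $\Theta$
be its holomorphic tangent bundle and $\cd=\ker dp$. Following \cite{PP}
\cite{GPP}, the virtual parameter spaces of hypercomplex and of quaternionic
deformations are the real parts of $H^1(W,\cd)$ and $H^1(W,\Theta)$. In
Section 3 we show that derivations of $\g$ span both spaces, and the
dimension count becomes linear algebra.

\begin{theorem}\label{theorem1}
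The virtual parameter space of hypercomplex deformations of $X$ has real
dimension $6m^2+11m+12$.
\end{theorem}

A derivation can be exponentiated, so no obstruction has to be examined.

\begin{theorem}\label{theorem2}
Each class in this space is tangent to a family of hypercomplex structures,
namely $I^{\exp\varepsilon A}$ for some derivation $A$ of $\g$.
\end{theorem}

In Section 4 the implicit function theorem shows that the structures $I^g$
account for all nearby quaternionic structures. Here and below, closeness
refers to the $C^\infty$ topology.

\begin{theorem}\label{theorem3}
A quaternionic structure on $X$ sufficiently close to the one spanned by $I$
is spanned by a hypercomplex structure close to $I$.
\end{theorem}

The quaternionic parameters are counted together with the hypercomplex ones.

\begin{theorem}\label{theorem4}
The parameter space of quaternionic deformations of $X$ has real dimension
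$6m^2+11m+9$.
\end{theorem}

The proof of Theorem \ref{theorem3} also identifies the deformed structures.

\begin{theorem}\label{theorem5}
A hypercomplex structure on $X$ sufficiently close to $I$ is carried by a
diffeomorphism close to the identity to $I^g$, for some $g\in\Aut(\g)$ close
to the identity. Thus every small deformation is invariant, and it arises
from a deformation of the lattice.
\end{theorem}

Theorems \ref{theorem1}--\ref{theorem4} and the invariance in Theorem
\ref{theorem5} are the results with the same numbers in \cite{GPP}. Theorem 5
of \cite{GPP} further asserts that some deformations do \emph{not} arise from
the lattice. That assertion is false. In Section 5 we give an independent
algebraic check and locate the error, which is in the dimension of a
stabilizer.

No result of \cite{GPP}, and no theorem on the cohomology of nilmanifolds, is
used. We rely on the integrability of twistor spaces, on the cohomology of
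line bundles over $\cp^1$, and on standard elliptic theory.

\section{Basic Constructions}

\subsection{The group and its hypercomplex structure}

Write $\qi,\qj,\qk$ for the quaternion units, and reserve $i$ for
complexification. Let $\g=\lie{u}\oplus\lie{z}=\bH^m\oplus\bH$, with its
Euclidean inner product, and let $Z=(0,1)$. The Lie bracket is
\begin{equation}\label{bracket}
[y,y']=\omega(y,y')Z,\qquad
\omega\big((u,z),(u',z')\big)=-4\langle u\qj,u'\rangle .
\end{equation}
The center is $\lie{z}=\ker\omega$. The group $G$ is $\g$ with the product
$y+y'+\frac12[y,y']$, and $\Gamma$ consists of the points with integer
coordinates. These are the conventions of \cite{GPP} in quaternionic
notation. The central torus $\lie{z}/\bZ^4$ acts freely on $X$ with quotient
$\lie{u}/\bZ^{4m}$. We regard elements of $\g$ as vector fields on $X$.

Let $S^2$ be the sphere of imaginary unit quaternions, and let $I_a$ be left
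multiplication by $a\in S^2$. The form $\omega$ is invariant under left
multiplication by unit quaternions, so it has type $(1,1)$ for every $I_a$.
Hence the $(-i)$-eigenspace $\g^{0,1}_a$ of $I_a$ is an Abelian subalgebra of
$\g_\bC$, and $I=(I_a)$ is a hypercomplex structure.

\subsection{Twistor spaces}\label{twistor}

The twistor space is $W=X\times S^2$ with the complex structure
$\cj=I_a\oplus J_{S^2}$ at $(x,a)$, where $J_{S^2}$ is the cross product with
$a$. The projection $p$ to $S^2$ is holomorphic, and $\tau(x,a)=(x,-a)$ is
anti-holomorphic. A $\Theta$-valued form $\phi$ is \emph{real} if
$\overline{\tau^*\phi}=\phi$. We denote by $\cj^g$ the complex structure
obtained in the same way from $I^g$. For a section $v$ of $\Theta$, a
$\Theta$-valued $(0,1)$-form $\phi$, and $(0,1)$-vector fields $U,V$,
\begin{equation}\label{dbar}
\begin{split}
(\dbar v)(U)&=[U,v]^{1,0},\\
(\dbar\phi)(U,V)&=[U,\phi V]^{1,0}-[V,\phi U]^{1,0}-\phi[U,V].
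\end{split}
\end{equation}

We have $TW=\g\oplus TS^2$. A tensor on $W$ is \emph{invariant} if in this
splitting it depends on $a$ alone. Invariant tensors are therefore sections of
bundles over $S^2$, which we now describe.

Write $\g_\bC=\bC^2\otimes E$ with $\dim E=2m+2$, where
$\bH\otimes\bC=\End(\bC^2)$ acts on the first factor. Then
$\g^{0,1}_a=\ell_a\otimes E$, and the eigenline map $a\mapsto\ell_a$ is a
biholomorphism $S^2\to\cp^1$. So we have holomorphic bundles
\[
\g^{0,1}=\co(-1)\otimes E,\qquad
\g^{1,0}=\g_\bC/\g^{0,1}\cong\co(1)\otimes E,\qquad
T:=T^{1,0}S^2\cong\co(2).
\]
Invariant sections of $\cd$ and $\Theta$ are the smooth sections of
$\g^{1,0}$ and $\g^{1,0}\oplus T$, and in the direction of $S^2$ the operator
(\ref{dbar}) is the Dolbeault operator of these bundles. We need three
standard consequences.
\begin{itemize}
\item[(T1)] The bundles $\g^{1,0}$ and $T$ have no first cohomology, and
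$y\mapsto y^{1,0}$ is an isomorphism $\g_\bC\to H^0(S^2,\g^{1,0})$.
\item[(T2)] For $A\in\End(\g_\bC)$ put $\hat A(U)=(AU)^{1,0}$. Every
holomorphic section of $\Hom(\g^{0,1},\g^{1,0})$ has this form, and $\hat A=0$
exactly when $A$ is $\bH$-linear. Indeed, the map $\End(\bC^2)\to
H^0(\co(2))$ has the scalars as its kernel, so it is onto.
\item[(T3)] For $0\neq t\in T_a$, differentiation along $t$ defines an
isomorphism $\kappa_t:\g^{0,1}_a\to\g^{1,0}_a$, $\kappa_tU=[t,U]^{1,0}$. This
is the identification $T_a=\Hom(\ell_a,\bC^2/\ell_a)$.
\end{itemize}
We view $\hat A$ as an invariant $\cd$-valued $(0,1)$-form on $W$ that
vanishes on $T^{0,1}S^2$. The real structure sends it to the form associated
with $\overline A$.

A \emph{quaternionic structure} on $X$ is a rank three bundle
$Q'\subset\End(TX)$, locally spanned by triples obeying the quaternion
relations, and preserved by a torsion-free connection. Its sphere bundle of
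complex structures carries an almost complex structure, which is tautological
on the horizontal spaces and standard on the fibers. As $\dim X\geq8$, this
structure is integrable and independent of the connection \cite{Sal}
\cite{AMP}.

If $Q'$ is close to the span of $I$, it has a global quaternionic frame
$(I'_a)$ close to $(I_a)$. The connection can be taken close to the Obata
connection of $I$, because removing the torsion is a linear problem of
constant rank. The twistor space of $Q'$ is then $(W,\cj')$, with $\cj'$ close
to $\cj$. For $\cj'$ the map $\tau$ is anti-holomorphic, each map
$a\mapsto(x,a)$ is holomorphic, and the projection $T_{(x,a)}W\to(T_xX,I'_a)$
is complex linear. If the frame $I'$ is hypercomplex, its Obata connection
gives $\cj'=I'_a\oplus J_{S^2}$.

\section{Deformation Parameters}

In this section $\cf$ denotes either $\cd$ or $\Theta$. We prove Theorems
\ref{theorem1} and \ref{theorem4} together with the following statement.

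\begin{proposition}\label{derivations}
Every real class in $H^1(W,\cf)$ is represented by $\hat A$ for some
derivation $A$ of $\g$.
\end{proposition}

\subsection{Reduction to invariant forms}

The first lemma adapts the classical Fourier series computation on a complex
torus \cite[Section 1]{Mum}. The Lie bracket and the twistor sphere only add a
nilpotent term.

\begin{lemma}\label{fourier}
The invariant $\cf$-valued forms compute $H^1(W,\cf)$.
\end{lemma}

\bproof
Expand a smooth function $h$ on $W$ in a Fourier series along the central
torus, and then expand its constant term along $\lie{u}/\bZ^{4m}$. This gives
$h=h_0+\sum h_\xi$, where $h_0$ depends only on $a$, and $\xi$ runs over the
nonzero integer points of $\lie{z}$ and of $\lie{u}$. Each $C^k$ norm of
$h_\xi$ decays faster than any power of $|\xi|$, and
\begin{equation}\label{weight}
y\,h_\xi=2\pi i\langle\xi,y\rangle h_\xi
\quad\mbox{for $y$ in the summand, $\lie{z}$ or $\lie{u}$, containing $\xi$.}
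\end{equation}
The projections $h\mapsto h_\xi$ commute with invariant vector fields and with
multiplication by functions of $a$. They therefore act on $\cf$-valued forms,
through the coefficients in invariant frames, and commute with $\dbar$. In
particular, an invariant form equal to $\dbar v$ is also equal to $\dbar v_0$.
It remains to show that $\phi-\phi_0$ is exact for every closed $(0,1)$-form
$\phi$.

Fix $\xi\neq0$ and consider the invariant $(0,1)$-vector field
\[
Y=(\xi+iI_a\xi)/|\xi|
\]
on $W$. The vector $I_a\xi$ is orthogonal to $\xi$ and lies in the same
summand. By (\ref{weight}), $Y$ acts on functions of weight $\xi$ as the
constant $c=2\pi i|\xi|$. The operator $L=\dbar\iota_Y+\iota_Y\dbar$ commutes
with $\dbar$, and by (\ref{dbar})
\[
Lv=[Y,v]^{1,0},\qquad (L\phi)(U)=[Y,\phi U]^{1,0}-\phi[Y,U].
\]
Since $Y$ kills functions of $a$, the operator $L$ acts on invariant sections
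as a bundle endomorphism $N$. By the Leibniz rule, $L=c+N$ in weight $\xi$.

Bracketing with $Y$ moves invariant vector fields one step down the
$\cj$-stable flag $TW\supset\g\supset\lie{z}\supset0$. Hence $N^3=0$ on vector
fields and $N^5=0$ on $(0,1)$-forms, and $L$ is invertible in weight $\xi$.
From $L\phi_\xi=\dbar(\phi_\xi(Y))$ we get
\[
\phi_\xi=\dbar v_\xi,\qquad
v_\xi=(c^{-1}-c^{-2}N+c^{-3}N^2)\,\phi_\xi(Y).
\]
Here $|c|\geq2\pi$, while $Y$ and $N$ depend linearly on the unit vector
$\xi/|\xi|$. So $\sum v_\xi$ converges in $C^\infty$ to a section $v$ of $\cf$
with $\dbar v=\phi-\phi_0$.
\eproof

\subsection{Invariant cocycles}

Let $\cz$ be the space of closed invariant $\Theta$-valued $(0,1)$-forms that
vanish on $T^{0,1}S^2$. By (T1), the component of an invariant $\cf$-valued
cocycle along $S^2$ can be removed by subtracting $\dbar v$, with $v$ an
invariant section of $\cf$. This is the usual first step of the Penrose
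transform. With Lemma \ref{fourier}, it shows that every class in
$H^1(W,\cf)$ has a representative in $\cz$. Put
\[
\omega_A=\omega(A\,\cdot,\cdot)+\omega(\cdot,A\,\cdot),\qquad
\lie{s}=\{A\in\End(\g):\omega_A=0\}.
\]

\begin{lemma}\label{cocycles}
$\cz=\{\hat A:A\in\lie{s}_\bC\}$. In particular, all forms in $\cz$ take
values in $\cd$.
\end{lemma}

\bproof
Let $\phi$ be invariant and zero on $T^{0,1}S^2$. The components of
$\dbar\phi$ with one argument in $T^{0,1}S^2$ vanish exactly when $\phi$ is a
holomorphic section of $\Hom(\g^{0,1},\g^{1,0}\oplus T)$. By (T2) this means
$\phi=\hat A+\beta$, with $\beta$ holomorphic and $T$-valued. As $\omega$
vanishes on $\g^{0,1}_a$, formula (\ref{dbar}) gives the other components:
\begin{equation}\label{closed}
(\dbar\phi)(U,V)=\omega_A(U,V)Z^{1,0}+\kappa_{\beta(U)}V-\kappa_{\beta(V)}U,
\qquad U,V\in\g^{0,1}_a.
\end{equation}
So $\hat A\in\cz$ when $A\in\lie{s}_\bC$.

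Conversely, suppose that (\ref{closed}) vanishes. If $\beta(U)\neq0$ at some
point $a$, then $\kappa_{\beta(U)}$ maps $\ker\beta_a$ injectively into the
line $\bC Z^{1,0}$. This is impossible, since $\dim\ker\beta_a=2m+1>1$. Hence
$\beta=0$, and $\omega_A$ vanishes on every $\g^{0,1}_a$ and on every
$\g^{1,0}_a=\g^{0,1}_{-a}$. Thus $\omega_A$, like $\omega$, is invariant under
all $I_a$. The average
\[
B=\frac14\sum_{q\in\{1,\qi,\qj,\qk\}}q^{-1}Aq
\]
is therefore an $\bH$-linear map with $\omega_B=\omega_A$. Then $A-B$ lies in
$\lie{s}_\bC$ and defines the same form as $A$.
\eproof

Taking real parts, we see that a real class is represented by $\hat A$ with
$A\in\lie{s}$. Such an $A$ preserves $\lie{z}=\ker\omega$, so $AZ=(0,q)$ for
some $q\in\bH$. The map $(u,z)\mapsto(0,zq)$ is $\bH$-linear and lies in
$\lie{s}$. After subtracting it we have $AZ=0$ and $\omega_A=0$, so $A$ is a
derivation by (\ref{bracket}). Proposition \ref{derivations} is proved.

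\subsection{The dimension count}\label{count}

The map $A\mapsto\omega(A\,\cdot,\cdot)$ sends $\lie{s}$ onto the symmetric
bilinear forms on $\g/\lie{z}=\bR^{4m}$, with kernel $\Hom_\bR(\g,\lie{z})$.
It sends the $\bH$-linear elements of $\lie{s}$ onto the symmetric forms
invariant under all $I_a$, with kernel $\Hom_\bH(\g,\lie{z})$. These invariant
forms correspond to quaternionic Hermitian $m\times m$ matrices, a space of
dimension $m+4\binom m2=m(2m-1)$. By (T2) and Lemma \ref{cocycles},
\begin{align*}
\dim_\bC\cz&=\big(2m(4m+1)+16(m+1)\big)-\big(m(2m-1)+4(m+1)\big)\\
&=6m^2+15m+12.
\end{align*}

By Lemma \ref{fourier}, the elements of $\cz$ that vanish in $H^1(W,\cf)$ are
the forms $\dbar v$, where $v$ is an invariant section of $\cf$ holomorphic
along $S^2$. By (T1), $v=y^{1,0}+t$ with $y\in\g_\bC$. Here $t=0$ if
$\cf=\cd$, and $t\in H^0(S^2,T)\cong\bC^3$ if $\cf=\Theta$. We have
\[
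(\dbar v)(U)=\omega(U,y)Z^{1,0}-\kappa_tU,\qquad U\in\g^{0,1}_a.
\]
The first term has rank at most one, and the spaces $\g^{0,1}_a$ span
$\g_\bC$. So by (T3), $\dbar v=0$ exactly when $t=0$ and $y\in\lie{z}_\bC$.
The coboundaries in $\cz$ therefore have dimension $4m$ for $\cd$ and $4m+3$
for $\Theta$, and
\[
\dim_\bC H^1(W,\cd)=6m^2+11m+12,\qquad \dim_\bC H^1(W,\Theta)=6m^2+11m+9.
\]
These numbers are also the real dimensions of the real parts. Theorems
\ref{theorem1} and \ref{theorem4} follow.

\section{Deformation Theory}

\subsection{Integrability}

For an almost complex structure $\cj'$ near $\cj$, let $\Phi(\cj')$ be the
$\Theta$-valued $(0,1)$-form whose graph is the $(0,1)$-bundle of $\cj'$. It
is real exactly when $\tau$ is anti-holomorphic for $\cj'$. If $\cj'$ is
integrable, then $\dbar\Phi+\frac12\{\Phi,\Phi\}=0$, where the Nijenhuis
bracket $\{\cdot,\cdot\}$ is symmetric, bilinear and of first order.

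The $(0,1)$-bundle of $\cj^g$ is $g(\g^{0,1})\oplus T^{0,1}S^2$. So for a
derivation $A$,
\begin{equation}\label{tangent}
\Phi(\cj^{\exp\varepsilon A})=\varepsilon\hat A+O(\varepsilon^2).
\end{equation}
Together with Proposition \ref{derivations} for $\cf=\cd$, this proves Theorem
\ref{theorem2}.

\subsection{Completeness}

A family that realizes all infinitesimal deformations contains all small
deformations. This principle is due to Kodaira and Spencer \cite{KS}. We need
it in the presence of $\tau$, so we include a proof, which follows
Kuranishi's method \cite{Kur}.

\begin{lemma}\label{complete}
Let $\cj'$ be a complex structure on $W$, sufficiently close to $\cj$, for
which $\tau$ is anti-holomorphic. Then there are $g\in\Aut(\g)$ and a
biholomorphism $F:(W,\cj')\to(W,\cj^g)$ commuting with $\tau$. They depend
continuously on $\cj'$, and both are the identity when $\cj'=\cj$.
\end{lemma}

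\bproof
The product metric on $W$ is Hermitian and $\tau$-invariant. For a small
$\tau$-invariant vector field $v$ of H\"older class $C^{2,\alpha}$, the map
$F_v(w)=\exp_wv(w)$ is a diffeomorphism commuting with $\tau$. Let $P$ be the
$L^2$-orthogonal projection of $\Theta$-valued $(0,1)$-forms onto
$\ker\dbar$. It preserves real forms. By Hodge theory it is bounded on
$C^{1,\alpha}$, and a closed $C^{1,\alpha}$ form is the sum of a smooth closed
form and $\dbar$ of a $C^{2,\alpha}$ section. Consider the equation
\begin{equation}\label{slice}
P\big(\Phi(F_v^*\cj')-\Phi(\cj^g)\big)=0
\end{equation}
for $(v,g)$, with the real $C^4$ form $\Phi(\cj')$ as a parameter. The left
side is a $C^1$ map into the real closed $C^{1,\alpha}$ forms. By (\ref{dbar})
and (\ref{tangent}), its derivative in $(v,g)$ at $\cj'=\cj$, $v=0$, $g=1$ is
\[
(v,A)\mapsto-\dbar v^{1,0}-\hat A.
\]
This is surjective by Proposition \ref{derivations} for $\cf=\Theta$, and its
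kernel is finite dimensional. The implicit function theorem gives a solution
$(v,g)$ of (\ref{slice}) that is continuous in $\cj'$ and equals $(0,1)$ at
$\cj$.

Put $\phi=\Phi(F_v^*\cj')$ and $\psi=\Phi(\cj^g)$. Both structures are
integrable, so $\dbar(\phi-\psi)=-\frac12\{\phi+\psi,\phi-\psi\}$. By
(\ref{slice}), $\phi-\psi$ is orthogonal to $\ker\dbar$. The elliptic estimate
in the Sobolev norms $\|\cdot\|_k$ gives
\[
\|\phi-\psi\|_1\leq C\|\dbar(\phi-\psi)\|_0
\leq C'\|\phi+\psi\|_{C^1}\|\phi-\psi\|_1 .
\]
For $\cj'$ close to $\cj$ this forces $\phi=\psi$, so $F=F_v^{-1}$ is
biholomorphic. By elliptic regularity $F$ is smooth, and it is continuous in
$\cj'$ for the $C^\infty$ topology.
\eproof

\subsection{Quaternionic and hypercomplex deformations}

To descend from $W$ to $X$, we check that real twistor lines are constant.

\begin{lemma}\label{lines}
Let $s:S^2\to G$ be a smooth map with $s(-a)=s(a)$, whose differential at each
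$a$ is complex linear for $I^g_a$. Then $s$ is constant.
\end{lemma}

\bproof
Replacing $s$ by $g^{-1}\circ s$, we may take $g=1$. Write $s=(u,z)$. The form
$s^{-1}ds=du+dz-\frac12[u,du]$ maps $T^{0,1}S^2$ into $\g^{0,1}$. The
$\lie{u}$-component of this condition says that $u^{1,0}$ is a holomorphic
section of $\g^{1,0}$. By (T1), $u^{1,0}=(y+iy')^{1,0}$ with $y,y'\in\g$, that
is, $u(a)=y+I_ay'$. Since $u$ is even, it is constant. Now $s^{-1}ds=dz$, and
the same argument applies to $z$.
\eproof

Let $Q'$ be a quaternionic structure close to the span of $I$, with $I'$ and
$\cj'$ as in Section \ref{twistor}. Take $g$ and $F$ from Lemma
\ref{complete}. For $x\in X$, the map $\rho_x(a)=p(F(x,a))$ of $S^2$ is
holomorphic, is close to the identity, and commutes with $a\mapsto-a$. So it
is a rotation. Consequently $F(\{x\}\times S^2)$ is a $\tau$-invariant
holomorphic section of $p$. It is the graph of a map from $S^2$ into a small
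ball around $x$. This map lifts to $G$, and by Lemma \ref{lines} it is
constant. Therefore
\[
F(x,a)=(f(x),\rho_x(a)),
\]
where $f$ is a diffeomorphism of $X$ close to the identity. Since $dF$ is
complex linear,
\begin{equation}\label{descent}
df_x\circ I'_a=I^g_{\rho_x(a)}\circ df_x .
\end{equation}
So $Q'$ is spanned by the hypercomplex structure $f^*I^g$, which is close to
$I$. This proves Theorem \ref{theorem3}.

Now suppose that $I'$ is itself hypercomplex. Then $X\times\{a\}$ is a compact
connected complex submanifold of $(W,\cj')$, and $p\circ F$ maps it
holomorphically into a small disc. Hence $\rho_x$ does not depend on $x$, and
$\rho_x(a)=qaq^{-1}$ for a unit quaternion $q$ near $1$. The map
\[
r(u,z)=(qu,\,qzq^{-1})
\]
preserves $\omega$ and $Z$, so it is an automorphism of $\g$. It satisfies
$rI_ar^{-1}=I_{qaq^{-1}}$. Thus (\ref{descent}) reads $f_*I'=I^{gr}$, and the
proof of Theorem \ref{theorem5} is complete.

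\section{Invariant Structures and the Lattice}

This section is not needed for the theorems. It shows, without any analysis,
that the two assertions of \cite[Theorem 5]{GPP} cannot both hold. The first
step of the proof is known \cite[Proposition 2.2]{ABD}, and the second is the
classical normal form of a skew-Hermitian quaternionic form.

\begin{proposition}\label{orbit}
Every invariant hypercomplex structure $I'$ on $X$ equals $I^g$ for some
$g\in\Aut(\g)$.
\end{proposition}

\bproof
Let $\bH$ act on $\g$ through $I'$. If $U$ and $V$ have type $(0,1)$ for
$I'_a$, then so does $[U,V]=\omega(U,V)Z$. As $Z$ is real, $\omega(U,V)=0$. So
$\omega$ is invariant under every $I'_a$, hence under all unit quaternions,
and $\lie{z}=\ker\omega=\bH Z$.

On a submodule complementary to $\lie{z}$, the form $\omega(\cdot,\qi\,\cdot)$
is symmetric and nondegenerate. So there is a vector $e$ for which the linear
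form $a\mapsto\omega(e,ae)$ on imaginary quaternions is nonzero. Multiplying
$e$ by a quaternion rotates and rescales this form, and we can make it
$-4\langle\qj,a\rangle$. Then
\[
\omega(qe,q'e)=\omega(e,\overline qq'e)=-4\langle q\qj,q'\rangle .
\]
The $\omega$-orthogonal complement of $\bH e$ is again a submodule. Repeating
the construction gives $e_1,\dots,e_m$ spanning mutually $\omega$-orthogonal
quaternionic lines. The map $g(u,z)=\sum u_ke_k+zZ$ preserves $\omega$ and $Z$
and carries $I$ to $I'$.
\eproof

\begin{remark}\rm
The second assertion of \cite[Theorem 5]{GPP} rests on a count of
$6m^2+9m+12$ parameters for deformations of the lattice. In Proposition 4 and
Corollary 2 of that paper, the group of $\bH$-linear maps of $\bH^m$
preserving $\omega$ is taken to be $\mathrm{Sp}(m)$, of dimension $m(2m+1)$.
But $\omega$ is the real part of a skew-Hermitian form, so this group is
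$\mathrm{SO}^*(2m)$. Its dimension is $m(2m-1)$, as in Section \ref{count}.
For $m=1$ it is the circle of right multiplications by $e^{\theta\qj}$.
Restoring the missing $2m$ parameters gives $6m^2+11m+12$, in agreement with
Theorems \ref{theorem1} and \ref{theorem5}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP} D.~V. Alekseevsky, S. Marchiafava and M. Pontecorvo,
\emph{Compatible complex structures on almost quaternionic manifolds},
Trans. Amer. Math. Soc. 351 (1999), 997--1014.

\bibitem{ABD} A. Andrada, M.~L. Barberis and I. Dotti,
\emph{Classification of abelian complex structures on 6-dimensional Lie
algebras}, J. London Math. Soc. (2) 83 (2011), 232--255; arXiv:0908.3213.

\bibitem{BD} M.~L. Barberis and I. Dotti Miatello,
\emph{Hypercomplex structures on a class of solvable Lie groups},
Quart. J. Math. Oxford (2) 47 (1996), 389--404.

\bibitem{CF} S. Console and A. Fino,
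\emph{Dolbeault cohomology of compact nilmanifolds},
Transform. Groups 6 (2001), 111--124.

\bibitem{DF} I. Dotti and A. Fino,
\emph{Hyperk\"ahler torsion structures invariant by nilpotent Lie groups},
arXiv:math/0112166.

\bibitem{GPP} G. Grantcharov, H. Pedersen and Y.~S. Poon,
\emph{Deformations of hypercomplex structures associated to Heisenberg
groups}, arXiv:math/0611880. All references are to the arXiv version.

\bibitem{HST} K. Hasegawa, L. Sillari and A. Tomassini,
\emph{Invariant forms compute the Dolbeault cohomology of complex
nilmanifolds}, arXiv:2607.26786.

\bibitem{KS} K. Kodaira and D.~C. Spencer,
\emph{A theorem of completeness for complex analytic fibre spaces},
Acta Math. 100 (1958), 281--294.

\bibitem{Kur} M. Kuranishi,
\emph{New proof for the existence of locally complete families of complex
structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer,
1965, 142--154.

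\bibitem{MPPS} C. McLaughlin, H. Pedersen, Y.~S. Poon and S. Salamon,
\emph{Deformation of 2-step nilmanifolds with abelian complex structures},
arXiv:math/0402069.

\bibitem{Mum} D. Mumford, \emph{Abelian Varieties}, Oxford University Press,
1970.

\bibitem{PP} H. Pedersen and Y.~S. Poon,
\emph{Deformations of hypercomplex structures},
J. Reine Angew. Math. 499 (1998), 81--99.

\bibitem{Rol} S. Rollenske,
\emph{Lie-algebra Dolbeault cohomology and small deformations of
nilmanifolds}, arXiv:0709.0467.

\bibitem{Sal} S.~M. Salamon,
\emph{Differential geometry of quaternionic manifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 31--55.

\end{thebibliography}

\end{document}
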